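\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BX}{\mathbf X}
\newcommand{\BW}{\mathbf W}
\newcommand{\C}{\mathcal C}
\newcommand{\MV}{\mathcal V}
\newcommand{\MA}{\mathcal A}
\newcommand{\MD}{\mathcal D}
\newcommand{\MN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf d}
\newcommand{\sD}{\mathsf D}
\newcommand{\su}{\mathsf u}
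\newcommand{\sw}{\mathsf w}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rough stochastic control at any H\"older regularity]{Rough stochastic control at any H\"older regularity, and below the Lyons threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider optimal control of stochastic differential equations with an additional term $f(Y)\,d\BX$, where $\BX$ is an $\alpha$-H\"older rough path. Friz, L\^e and Zhang proved stability of the value function, dynamic programming and the link with pathwise stochastic control when $\alpha>1/3$ and $f\in\C_b^\gamma$, $\gamma>1/\alpha$. We prove these results for every $\alpha\in(0,1/2]$. If the Brownian coefficient is uncontrolled and elliptic, we need only $\gamma>1/\alpha-1$, one derivative less than the uniqueness theory of rough differential equations requires. In both cases the value function is the unique viscosity solution of the rough HJB equation, in a sense defined by local test functions. The proofs rest on a change of variables which turns the rough term into a drift and is two derivatives smoother than that drift.
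\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a Brownian motion and $\BX$ a deterministic $\alpha$-H\"older rough path. An adapted control $\eta\in\MA$ steers a state in $\R^d$ through the \emph{rough stochastic differential equation} (RSDE)
\begin{equation}\label{eq:crsde}
dY_t=b(t,Y_t,\eta_t)\,dt+\sigma(t,Y_t,\eta_t)\,dB_t+f(Y_t)\,d\BX_t,\qquad Y_s=y .
\end{equation}
The associated \emph{rough value function} is
\begin{equation}\label{eq:value}
\MV(s,y)=\inf_{\eta\in\MA}J(s,y,\eta),\qquad
J(s,y,\eta)=\E\Big[g(Y_T)+\int_s^T\ell(r,Y_r,\eta_r)\,dr\Big].
\end{equation}
Formally it solves the rough Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq:hjb}
-d_tv=H(t,y,Dv,D^2v)\,dt+Dv\,f(y)\,d\BX_t,\qquad v(T,\cdot)=g,
\end{equation}
where $H(t,y,p,Q)=\inf_{\eta}\big(\frac12\sigma\sigma^\top:Q+b\cdot p+\ell\big)(t,y,\eta)$. Replacing $\BX$ by a random rough path $\BW$ independent of $B$, and conditioning on $\BW$, gives the \emph{pathwise stochastic control} problem of Lions--Souganidis \cite{LS98} and Buckdahn--Ma \cite{BM07}.

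Two methods have been used for this problem. The older one removes the last term of \eqref{eq:crsde} with the flow of $dY=f(Y)\,d\BX$, see \cite{BM07,CFO11,CDFO13}. It applies to geometric rough paths of any order. Since it needs three derivatives of the flow, it asks for $f\in\C_b^\gamma$ with $\gamma>1/\alpha+2$. The newer one uses the RSDE theory of Friz, Hocquet and L\^e \cite{FHL21}. With it, Friz, L\^e and Zhang \cite{FLZ24} obtained a stability estimate for $\MV$, the dynamic programming principle (DPP), and the identification of the pathwise value function, all under Lyons' condition $\gamma>1/\alpha$. That paper is our starting point. It is restricted to $\alpha>1/3$, and the later developments \cite{AP24,DFP26,FSZZ26,Hub26} also work at level two. It interprets \eqref{eq:hjb} through limits of smooth approximations of $\BX$, as does \cite{BDFF26}.

Our main result is the following. Precise statements are given in Theorems \ref{thm:rsde}, \ref{thm:reg}, \ref{thm:dpp}, \ref{thm:hjb} and \ref{thm:random}.

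\begin{thm}\label{thm:main}
Let $\alpha\in(0,1/2]$ and let $\BX$ be an $\alpha$-H\"older rough path, weakly geometric if $\alpha\le1/3$. Let $b,\sigma,\ell$ be bounded, measurable and uniformly Lipschitz in $y$, let $g$ be bounded and uniformly continuous, and let $f\in\C_b^\gamma$. Assume one of the following.
\begin{enumerate}
\item[\rm(I)] $\gamma>1/\alpha$.
\item[\rm(II)] $\gamma>1/\alpha-1$, $\sigma=\sigma(t,y)$ is uncontrolled, and $\sigma\sigma^\top$ is uniformly elliptic.
\end{enumerate}
Then:
\begin{enumerate}[\rm(a)]
\item Equation \eqref{eq:crsde} has a unique strong solution. It is locally Lipschitz in $(y,b,\sigma,f,\BX)$, uniformly in the control.
\item $\MV$ satisfies the DPP and the stability estimate \eqref{eq:reg}. For Lipschitz $g$, it is Lipschitz in $y$, $\alpha$-H\"older in time and locally Lipschitz in $\BX$.
\item If $b,\sigma,\ell$ are continuous in $t$, uniformly in the other variables, then \eqref{eq:hjb} has a comparison principle, and $\MV$ is its only bounded continuous viscosity solution.
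\item $\MV|_{\BX=\BW}$ is the value of the pathwise control problem, whether the controls ignore $\BW$, are adapted to it, or anticipate it.
\end{enumerate}
\end{thm}

This goes beyond the results known to us in three ways.
\begin{itemize}
\item \emph{Any roughness.} For $\alpha\le1/3$, case (I) saves two derivatives over the flow method and case (II) saves three. This covers fractional Brownian motion with its canonical lift for Hurst index above $1/4$ \cite{CQ02}, and with the lift of \cite{NT11} for smaller indices. Without ellipticity the exponent $1/\alpha$ cannot be lowered, for any $\alpha$ (Section \ref{sec:example}).
\item \emph{One derivative less.} Case (II) is new at level two, even without control. For $\alpha=(1/2)^-$ it asks for $f\in\C_b^{1+}$, against $\C_b^{2+}$ in \cite{FLZ24} and $\C_b^{4+}$ in \cite{CFO11}. At this regularity \cite{FHL21} gives weak existence, while uniqueness there needs $\gamma\ge1/\alpha$. The regularisation comes from $B$ and holds for \emph{every} $\BX$. This differs from results such as \cite{MM23,HL26}, which use the randomness of the rough path itself. For martingale problems in the Young regime, see \cite{BCLL26}.
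\item \emph{Uniqueness for the HJB equation.} Viscosity solutions based on rough test functions were introduced in \cite{GTT14,BKMZ15}, see also \cite{CHT24}. Part (c) gives comparison for a notion of this kind in a range where the rough flow need not be twice differentiable.
\end{itemize}
At level two, case (I) also allows the time-dependent controlled vector fields $(f,f')$ of \cite{FLZ24}, see Proposition \ref{prop:cvf}. Hence Theorems 5.3, 5.7, 6.2, 7.4 and 7.6 of that paper are special cases of our results. Otherwise we take $f$ autonomous. We do not treat the endpoint $\gamma=1/\alpha$ in (I), and we do not claim that the exponent in (II) is optimal.

\medskip
\noindent\emph{Method.} We do not remove the rough term exactly. Instead we construct diffeomorphisms $\Psi_t$ which solve the flow equation up to a drift,
\[
d\Psi_t=f(\Psi_t)\,d\BX_t+a_t\,dt .
\]
The drift absorbs the high spatial frequencies that would otherwise accumulate in the flow. If $\gamma>1/\alpha$, it can be chosen so that both $a_t$ and $D^2\Psi_t$ are Lipschitz. Then $\Psi_t^{-1}(Y_t)$ solves an It\^o equation with Lipschitz coefficients. If $\gamma>1/\alpha-1$, both are H\"older continuous, and Zvonkin's method applies to the resulting It\^o equation.

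The construction of $(\Psi,a)$ in Theorem \ref{thm:nf} is the main new step. Several ingredients come from elsewhere. Describing rough dynamics by approximate flows goes back to Davie \cite{Dav08}, Bailleul \cite{Bai15} and Brault--Lejay \cite{BL19}. Our dyadic induction resembles that of Lyons--Victoir \cite{LV07}. The definition of an RSDE solution is the expansion of \cite{FHL21}, taken to higher order. The removal of a H\"older drift is due to Zvonkin and Veretennikov \cite{Zvo74,Ver80}, and we use it in the form of \cite{FGP10}. Measuring drifts in a negative norm to obtain stability is an idea found in \cite{GL23}.

\section{Preliminaries and notation}

\subsection{Generalities}
Fix $T>0$, $\alpha\in(0,1/2]$ and $N=\lfloor1/\alpha\rfloor\ge2$. Filtrations $(\mathfrak F_t)$ satisfy the usual conditions. We write $\E_s=\E[\,\cdot\,|\mathfrak F_s]$, $\|\cdot\|_q$ for the $L_q(\Omega)$ norm, and $\delta Y_{s,t}=Y_t-Y_s$. When two sets of data are compared, the second is barred, and $\Delta Q=Q-\bar Q$ for any quantity $Q$ built from the data. Constants hidden in $\lesssim$ depend only on $T$, the dimensions, the exponents, and a bound $M$ for the data.

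\subsection{Rough paths}
A rough path $\BX\in\mathscr C^\alpha$ is a family of numbers $X^w_{s,t}$, indexed by $0\le s\le t\le T$ and by words $w$ of length $|w|\le N$ in the letters $1,\dots,d_X$, such that $X^\emptyset=1$,
\[
X^w_{s,t}=\sum_{w=w'w''}X^{w'}_{s,u}X^{w''}_{u,t},\qquad
\|\BX\|_\alpha:=\sum_{1\le|w|\le N}\sup_{s<t}\frac{|X^w_{s,t}|}{(t-s)^{\alpha|w|}}<\infty .
\]
If $N\ge3$ we also require that $\BX$ be weakly geometric: for $|v|+|w|\le N$, the product $X^v_{s,t}X^w_{s,t}$ is the sum of the coordinates of $\BX_{s,t}$ over all shuffles of $v$ and $w$. We put $\rho_\alpha(\BX,\bar\BX)=\|\BX-\bar\BX\|_\alpha$.

For vector fields $f=(f_i)$ let $\Gamma_i\varphi=D\varphi\,f_i$, $\Gamma_{i_1\dots i_k}=\Gamma_{i_1}\cdots\Gamma_{i_k}$ and $f_w=\Gamma_w\id$. The Euler expansion
\begin{equation}\label{eq:euler}
E_{s,t}[f]=\sum_{1\le|w|\le N}f_w\,X^w_{s,t}
\end{equation}
involves $N-1$ derivatives of $f$. It is therefore defined when $f\in\C_b^\gamma$, $\gamma>1/\alpha-1$.

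\subsection{Function spaces}
For $\beta=k+\beta'$ with $k\in\mathbb N_0$ and $\beta'\in(0,1]$, the space $(\C_b^\beta,|\cdot|_\beta)$ consists of functions that are bounded together with their first $k$ derivatives, the last being $\beta'$-H\"older. In particular $|\cdot|_1$ is the bounded Lipschitz norm. Given $\kappa\in(0,1]$, set
\[
|\varphi|_-=\inf\Big\{|\varphi_0|_{L_\infty}+\sum_{i=1}^d|\varphi_i|_\kappa\ :\ \varphi=\varphi_0+\sum_{i=1}^d\partial_i\varphi_i\text{ as distributions}\Big\}.
\]
Then $|\varphi|_-\le|\varphi|_\infty$, and for $\kappa=1$ the two norms are equivalent on continuous functions. Let
\[
\MN=\{\Psi:\R^d\to\R^d\ :\ |\Psi-\id|_{\kappa+2}\le1/2\}.
\]
This set is convex. Its elements are diffeomorphisms with $|\Psi^{-1}-\id|_{\kappa+2}\lesssim1$.

\begin{lem}\label{lem:comp}
For $\Psi,\bar\Psi\in\MN$ we have
\begin{enumerate}[\rm(a)]
\item $|\varphi\circ\Psi|_\beta\lesssim|\varphi|_\beta$ for $\beta\in\{\kappa,\kappa+1,\kappa+2\}$;
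\item $|\varphi\circ\Psi-\varphi\circ\bar\Psi|_{\kappa+1}\lesssim|\varphi|_{\kappa+2}|\Delta\Psi|_{\kappa+1}$;
\item $|\chi\varphi|_-\lesssim|\chi|_1|\varphi|_-$ for bounded $\varphi$;
\item $|\varphi\circ\Psi-\varphi\circ\bar\Psi|_-\lesssim|\varphi|_\kappa|\Delta\Psi|_1$ for continuously differentiable $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the chain rule. Part (c) follows from $\chi\,\partial_i\varphi_i=\partial_i(\chi\varphi_i)-\varphi_i\,\partial_i\chi$. Put $\Psi^\vartheta=\bar\Psi+\vartheta\Delta\Psi\in\MN$. Then
\[
\varphi\circ\Psi-\varphi\circ\bar\Psi=\int_0^1(D\varphi\circ\Psi^\vartheta)\,\Delta\Psi\,d\vartheta
=\int_0^1D(\varphi\circ\Psi^\vartheta)\,(D\Psi^\vartheta)^{-1}\Delta\Psi\,d\vartheta .
\]
The first expression and (a) give (b). The second, with (a) and the product identity just used, gives (d).
\end{proof}

\section{Turning the rough term into a drift}

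\subsection{Drivers}
For a family of maps $F_{s,t}:\R^d\to\R^d$ and $s\le u\le t$, define
\[
G^F_{s,u,t}=F_{s,t}-F_{s,u}-F_{u,t}\circ(\id+F_{s,u}).
\]
This vanishes exactly when $\id+F$ is a flow.

\begin{defi}\label{def:driver}
Let $\kappa\in(0,1]$ and $\nu\in(0,\alpha]$. We call $F$ a \emph{$(\kappa,\nu)$-driver} with bound $M$ if, for all $s\le u\le t$ and with $h=t-s$,
\[
|F_{s,t}|_1\le Mh^\alpha,\qquad|F_{s,t}|_{\kappa+2}\le Mh^\nu,\qquad|G^F_{s,u,t}|_\kappa\le Mh^{1+\nu}.
\]
The distance $\sd=\sd(F,\bar F)$ of two such drivers is the least constant with
\[
|\Delta F_{s,t}|_\infty\le\sd\,h^\alpha,\qquad|\Delta F_{s,t}|_2\le\sd\,h^\nu,\qquad|\Delta G^F_{s,u,t}|_\infty\le\sd\,h^{1+\nu}.
\]
We say that $F$ \emph{represents} a family $E$ if $|F_{s,t}-E_{s,t}|_\infty\lesssim h^{1+\nu}$.
\end{defi}

Only the low norm of $G^F$ is required to be of order greater than one. This is what allows us to mollify $f$ at a scale depending on $t-s$.

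\begin{prop}\label{prop:driver}
Let $\gamma_0\in(1/\alpha-1,N)$, let $\gamma\in\{\gamma_0,\gamma_0+1\}$, and suppose $\|\BX\|_\alpha+|f|_\gamma\le M$. Then $E[f]$ is represented by a $(\kappa,\nu)$-driver $F$ with bound $\lesssim1$. The exponents depend only on $\alpha$ and $\gamma$, and $\kappa=1$ if $\gamma=\gamma_0+1$. For two such sets of data,
\[
\sd(F,\bar F)\lesssim\sD_0:=\rho_\alpha(\BX,\bar\BX)+|f-\bar f|_{\gamma_0}.
\]
\end{prop}

After decreasing $\gamma$ if necessary, case (I) of Theorem \ref{thm:main} is $\gamma=\gamma_0+1$ and case (II) is $\gamma=\gamma_0$. In the proof we use the following identity, valid whenever $F=E+\Xi$:
\begin{equation}\label{eq:pert}
\begin{split}
G^F_{s,u,t}-G^E_{s,u,t}={}&\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}\circ(\id+E_{s,u})\\
&-\int_0^1DF_{u,t}\circ(\id+E_{s,u}+\vartheta\,\Xi_{s,u})\,d\vartheta\;\Xi_{s,u}.
\end{split}
\end{equation}

\begin{proof}
\emph{Step 1: mollification.} Note that $1\le N-1<\gamma_0<N$. Take $\varrho\in C_c^\infty(\R^d)$ with integral one and vanishing moments of orders $1,\dots,N$. Let $f^\eps=f*\varrho_\eps$ for $0<\eps\le T^\alpha$.

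A \emph{monomial of order $k$} is a product $P[f]$ of partial derivatives of components of $f$ whose orders add up to at most $k$. The components of $D^lf_w$ are sums of monomials of order $|w|-1+l$. The usual mollifier estimates and $\sum_i(k_i-\gamma)_+\le(\sum_ik_i-\gamma)_+$ give
\begin{equation}\label{eq:mon}
|P[f^\eps]|_\infty\lesssim\eps^{-(k-\gamma)_+},\qquad
|P[f^\eps]-P[f]|_\infty\lesssim\eps^{\gamma-k}\quad\text{if }k<\gamma .
\end{equation}
These bounds also hold with $\gamma_0$ in place of $\gamma$. By multilinearity, so do their \emph{difference versions}: apply $\Delta$ inside the norm on the left, and on the right replace $\gamma$ by $\gamma_0$ and multiply by $\sD_0$.

Define $F_{s,t}=E_{s,t}[f^{(t-s)^\alpha}]$ and $F_{s,s}=0$. Fix $s\le u\le t$ with $s<t$. Put $\eps=(t-s)^\alpha$, $\tilde E=E[f^\eps]$ and $\Xi=F-\tilde E$. For every interval $J\subset[s,t]$ we claim that
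\begin{align}
|D^lF_J|_\infty+|D^l\tilde E_J|_\infty&\lesssim\eps^{1\wedge(\gamma+1-l)}&&(l\le2;\text{ also }l=3\text{ if }J=[s,t]),\label{eq:B1}\\
|D^l\Xi_J|_\infty&\lesssim\eps^{\gamma+1-l}&&(l=0,1).\label{eq:B2}
\end{align}
Indeed, let $\eps'=|J|^\alpha\le\eps$, consider a word of length $j$, and put $k=j-1+l$. Its contribution to $D^lF_J$ is $\lesssim(\eps')^{j-(k-\gamma)_+}=(\eps')^{j\wedge(\gamma+1-l)}$, and the exponent is positive for $l\le2$. Its contribution to $D^l\tilde E_J$ obeys the same bound with $\eps$. This proves \eqref{eq:B1}. Its contribution to $D^l\Xi_J$ is $\lesssim(\eps')^j\eps^{\gamma-k}$ if $k<\gamma$, and $\lesssim(\eps')^{j+\gamma-k}$ if $k>\gamma$. This proves \eqref{eq:B2}. The same computation gives the difference versions of both bounds. It also gives $|F_{s,t}-E_{s,t}[f]|_\infty\lesssim\eps^{\gamma+1}$.

\emph{Step 2: the defect.} We show that $G=G^F_{s,u,t}$ satisfies
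\begin{equation}\label{eq:G}
|G|_\infty\lesssim\eps^{\gamma_0+1},\qquad|DG|_\infty\lesssim\eps^\gamma,\qquad|\Delta G|_\infty\lesssim\sD_0\,\eps^{\gamma_0+1}.
\end{equation}
By \eqref{eq:B1}, \eqref{eq:B2} and their difference versions, the right side of \eqref{eq:pert}, with $E=\tilde E$, satisfies these bounds. It remains to treat $G^{\tilde E}$.

Let $\Gamma$ now be built from $f^\eps$. Chen's relation gives
\begin{equation}\label{eq:chen}
-G^{\tilde E}_{s,u,t}=\sum_{1\le|w|\le N}X^w_{u,t}\Big(f^\eps_w\circ(\id+\tilde E_{s,u})-\sum_{|v|\le N-|w|}\Gamma_vf_w^\eps\,X^v_{s,u}\Big).
\end{equation}
For smooth $\varphi$ and $k\le N-1$ we have
\begin{equation}\label{eq:shuffle}
\sum_{|v|\le k}\Gamma_v\varphi\,X^v_{s,u}
=\sum_{l=0}^k\frac1{l!}\sum_{|w_1|+\dots+|w_l|\le k}D^l\varphi[f^\eps_{w_1},\dots,f^\eps_{w_l}]\,X^{w_1}_{s,u}\cdots X^{w_l}_{s,u},
\end{equation}
where the $w_i$ are nonempty. To see this, use Leibniz' rule to write $\Gamma_v\varphi$ as the sum of $D^l\varphi[f^\eps_{w_1},\dots,f^\eps_{w_l}]$ over all unordered partitions of $v$ into subwords, and then apply the shuffle relations. For $k\le1$, and so for $N=2$, no shuffle relation is needed.

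In \eqref{eq:chen}, expand $\varphi=f_w^\eps$ by Taylor's formula to order $k=N-|w|$, with integral remainder of order $k+1$. By \eqref{eq:shuffle}, all terms of total degree at most $N$ in $\BX$ cancel. What remains is a finite linear combination of terms
\[
\pi\,\chi\int_0^1\psi\circ(\id+\vartheta\tilde E_{s,u})\,\mu(d\vartheta).
\]
Here $\pi$ is a product of coordinates of $\BX_{s,u}$ and $\BX_{u,t}$ of total degree at least $N+1$. The function $\chi$ is a product of monomials in $f^\eps$, each of order $N-1$, and $\psi$ is a monomial of order $N$. Finally $\mu$ is a fixed finite measure, possibly the Dirac mass at $0$. By \eqref{eq:mon},
\begin{gather*}
|\pi|\lesssim\eps^{N+1},\quad|\chi|_\infty\lesssim1,\quad|\psi|_\infty+|D\chi|_\infty\lesssim\eps^{-(N-\gamma)_+},\quad|D\psi|_\infty\lesssim\eps^{\gamma-N-1},\\
|\Delta\pi|\lesssim\sD_0\eps^{N+1},\quad|\Delta\chi|_\infty\lesssim\sD_0,\quad|\Delta\psi|_\infty\lesssim\sD_0\eps^{\gamma_0-N},\quad|\Delta\tilde E_{s,u}|_\infty\lesssim\sD_0\eps .
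\end{gather*}
Since $2(N-\gamma)_+\le N+1-\gamma$, each term satisfies \eqref{eq:G}.

\emph{Step 3: conclusion.} Recall that $\alpha(\gamma_0+1)>1$ and $\gamma_0>1$. If $\gamma=\gamma_0+1$, then \eqref{eq:B1}, its difference version and \eqref{eq:G} are the required bounds, with $\kappa=1$ and $\nu$ small. If $\gamma=\gamma_0$, apply the inequality $|\varphi|_\kappa\lesssim|\varphi|_\infty+|\varphi|_\infty^{1-\kappa}|D\varphi|_\infty^\kappa$ to $G$ and to $D^2F_{s,t}$. For small $\kappa>0$, the resulting powers of $t-s$ are still larger than $1$ and $0$, respectively.
\end{proof}

We next check that the vector fields of \cite[Assumption 5.2]{FLZ24} also give drivers. There $1/3<\alpha\le1/2$, $1/\alpha<\gamma\le3$, $0<\beta\le\alpha$ and $\alpha+(\gamma-1)\beta>1$. The fields $f_t$ and $f'_t$ are bounded in $\C_b^\gamma$ and $\C_b^{\gamma-1}$. In the supremum norm, $f,Df,D^2f,f',Df'$ are $\beta$-H\"older in time, while $R^f_{s,t}=\delta f_{s,t}-f'_s\,\delta X_{s,t}$ and $DR^f_{s,t}$ are $O((t-s)^{2\beta})$. Let $\mathsf F$ be the sum of $\sup_t(|\Delta f_t|_{\gamma-1}+|\Delta f'_t|_{\gamma-2})$, the $\beta$-H\"older seminorms of $\Delta(f,Df,f')$, and the $2\beta$-H\"older norm of $\Delta R^f$. With $\BX=(\delta X,\mathbb X)$, the Euler expansion is
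\[
E_{s,t}=f_s\,\delta X_{s,t}+f^{(2)}_s\,\mathbb X_{s,t},\qquad f^{(2)}=(Df)f+f'.
\]

\begin{prop}\label{prop:cvf}
This family is represented by a $(1,\nu)$-driver $F$ for some $\nu>0$, and $\sd(F,\bar F)\lesssim\sD_0:=\rho_\alpha(\BX,\bar\BX)+\mathsf F$.
\end{prop}

\begin{proof}
We may assume $\gamma<3$. With $\tau\varphi=\varphi\circ(\id+E_{s,u})-\varphi$, Chen's relation gives
\begin{align*}
-G^E_{s,u,t}={}&\big((\tau f_s-Df_s\,E_{s,u})+Df_s\,f^{(2)}_s\mathbb X_{s,u}+\tau\,\delta f_{s,u}+R^f_{s,u}\big)\,\delta X_{u,t}\\
&+\big(\tau f^{(2)}_u+\delta f^{(2)}_{s,u}\big)\,\mathbb X_{u,t}.
\end{align*}
Let $h=t-s$. In the norm $|\cdot|_1$, the six terms in the brackets are of orders $h^{\alpha(\gamma-1)}$, $h^{2\alpha}$, $h^{\alpha+\beta}$, $h^{2\beta}$, $h^{\alpha(\gamma-2)}$ and $h^\beta$. Their differences obey the same bounds in $|\cdot|_\infty$, multiplied by $\sD_0$. Hence $|G^E|_1\lesssim h^\theta$ and $|\Delta G^E|_\infty\lesssim\sD_0h^\theta$, where $\theta=\alpha\gamma\wedge(\alpha+2\beta)>1$.

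Put $F_{s,t}=E_{s,t}*\varrho_\eps$ with $\eps=h^\alpha$, and $\Xi=F-E$. The mollifier estimates give \eqref{eq:B1} for $F$, its difference version with $\gamma_0=\gamma-1$, the bound \eqref{eq:B2}, and $|\Delta\Xi_J|_\infty\lesssim\sD_0\eps^\gamma$. By \eqref{eq:pert}, the bounds for $G^E$ hold for $G^F$ as well.
\end{proof}

\subsection{The change of variables}

\begin{thm}\label{thm:nf}
To each $(\kappa,\nu)$-driver $F$ with bound $M$ one can associate $\Psi:[0,T]\to\MN$ and $a\in C([0,T];\C_b^\kappa)$ such that $\Psi_0=\Psi_T=\id$,
\begin{equation}\label{eq:nf1}
|\delta\Psi_{s,t}|_{\kappa+2}\lesssim(t-s)^\nu,\qquad|a_t|_\kappa\lesssim1,
\end{equation}
and
\begin{equation}\label{eq:nf2}
\delta\Psi_{s,t}=F_{s,t}\circ\Psi_s+\int_s^ta_r\,dr+R_{s,t},\qquad|R_{s,t}|_\infty\lesssim(t-s)^{1+\nu}.
\end{equation}
For two such drivers at distance $\sd$,
\begin{equation}\label{eq:nf3}
|\Delta\Psi_t|_{\kappa+1}+|\Delta a_t|_-\lesssim\sd,\qquad|\Delta\Psi_t|_\infty\lesssim(T-t)^\alpha\,\sd .
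\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: construction.} Let $h_0>0$ with $T/h_0\in\mathbb N$, to be chosen in terms of $M$, and let $h_n=2^{-n}h_0$. The \emph{$n$-th grid} is $h_n\mathbb Z\cap[0,T]$, and $\MD_n$ is the set of intervals between its consecutive points. For an interval $I$, let $\theta_I$ be the tent function supported on $I$ with integral one, so that $0\le\theta_I\le2/|I|$.

We define inductively $\Psi$ on the $n$-th grid and a path $a^n\in C([0,T];\C_b^{\kappa+2})$ such that
\begin{equation}\label{eq:inv}
\Psi_t=\Psi_s+F_{s,t}\circ\Psi_s+\int_s^ta^n_r\,dr\qquad\text{for }[s,t]\in\MD_n .
\end{equation}
On the $0$-th grid let $\Psi=\id$, and put $a^0=-\sum_{I\in\MD_0}\theta_IF_I$. Given stage $n$ and $I=[s,t]\in\MD_n$ with midpoint $u$, define
\begin{equation}\label{eq:step}
\begin{aligned}
c_I&=\int_s^ua^n_r\,dr,&\Psi_u&=\Psi_s+F_{s,u}\circ\Psi_s+c_I,\\
e_I&=(F_{s,t}-F_{s,u})\circ\Psi_s-F_{u,t}\circ\Psi_u,\qquad&a^{n+1}&=a^n+\theta_{[u,t]}\,e_I\quad\text{on }I.
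\end{aligned}
\end{equation}
Then \eqref{eq:inv} holds at stage $n+1$: on $[s,u]$ by the choice of $\Psi_u$, and on $[u,t]$ by the choice of $e_I$. Values of $\Psi$, once defined, are never changed.

\emph{Step 2: bounds for $\Psi$.} In this step the constants $C,C_*$ do not depend on $n$ or $h_0$. Suppose $|\Psi-\id|_{\kappa+2}\le1/4$ on the $n$-th grid. Lemma \ref{lem:comp}(a) gives $|e_I|_{\kappa+2}\le Ch_j^\nu$ for $I\in\MD_j$, $j<n$. Since $\nu<1$, for $k\le n$ and $I=[s,t]\in\MD_k$ with midpoint $u$ we obtain
\begin{equation}\label{eq:high}
\sup_r|a_r^k|_{\kappa+2}\le C\sum_{j\le k}h_j^{\nu-1}\le Ch_k^{\nu-1},\qquad
|c_I|_{\kappa+2}+|\delta\Psi_{s,u}|_{\kappa+2}\le Ch_k^\nu .
\end{equation}
Every point of the $(n+1)$-th grid is reached from the $0$-th grid by at most one step $s\to u$ for each $k\le n$. At such a point, $|\Psi-\id|_{\kappa+2}\le C\sum_kh_k^\nu\le C_*h_0^\nu$. If $C_*h_0^\nu\le1/4$, the induction continues. Moreover $\Psi_u-\vartheta c_I\in\MN$ for $\vartheta\in[0,1]$.

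For two drivers, let $m_n$ be the maximum of $|\Delta\Psi|_{\kappa+1}$ over the $n$-th grid. Lemma \ref{lem:comp}(a),(b) gives
\[
|\Delta(F_J\circ\Psi_s)|_{\kappa+1}\le C|J|^\nu(\sd+m_n)
\]
for any interval $J$ and any $s$ in that grid. So \eqref{eq:high} holds for the differences, in the norm $|\cdot|_{\kappa+1}$ and with an extra factor $\sd+m_n$. After enlarging $C_*$ we get $m_{n+1}\le C_*h_0^\nu(\sd+m_n)$. We now fix $h_0$ with $C_*h_0^\nu\le1/4$. As $m_0=0$, it follows that $m_n\le\sd$ for all $n$, and $|\Delta c_I|_{\kappa+1}\lesssim\sd$.

Next, $|\Delta(F_J\circ\Psi_s)|_\infty\le|\Delta F_J|_\infty+|\bar F_J|_1|\Delta\Psi_s|_\infty\lesssim\sd|J|^\alpha$. Summing as in \eqref{eq:high} gives $\sup_r|\Delta a_r^n|_\infty\lesssim\sd\,h_n^{\alpha-1}$. By \eqref{eq:inv}, on every interval $[s,t]\in\bigcup_n\MD_n$,
\[
|\delta\Psi_{s,t}|_{\kappa+2}\lesssim(t-s)^\nu,\qquad|\Delta\delta\Psi_{s,t}|_\infty\lesssim\sd\,(t-s)^\alpha .
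\]
Dyadic chaining extends these bounds to all pairs of grid points, and then $\Psi$ extends to $[0,T]$ by continuity. Since $\Delta\Psi_T=0$, all claims on $\Psi$ in \eqref{eq:nf1} and \eqref{eq:nf3} follow.

\emph{Step 3: convergence of the drift.} By \eqref{eq:step},
\[
e_I=G^F_{s,u,t}\circ\Psi_s-K_Ic_I,\qquad K_I=\int_0^1DF_{u,t}\circ(\Psi_u-\vartheta c_I)\,d\vartheta .
\]
Step 2 gives $|K_I|_1\lesssim h_n^\nu$ and $|\Delta K_I|_\infty\lesssim\sd\,h_n^\nu$ for $I\in\MD_n$. Let $p_n=\sup_r|a^n_r|_\kappa$. Then $|c_I|_\kappa\le h_np_n$, so $|e_I|_\kappa\lesssim h_n^{1+\nu}(1+p_n)$ and
\[
\sup_r|a_r^{n+1}-a_r^n|_\kappa\lesssim h_n^\nu(1+p_n).
\]
As $\sum_nh_n^\nu<\infty$, the sequence $p_n$ is bounded. Hence $a^n$ converges in $C([0,T];\C_b^\kappa)$ to some $a$, with $\sup_r|a_r-a_r^n|_\kappa\lesssim h_n^\nu$.

Let $q_n=\sup_r|\Delta a_r^n|_-$, so that $q_0\lesssim\sd$ and $|\Delta c_I|_-\le h_nq_n$. With $G=G^F_{s,u,t}$,
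\[
\Delta e_I=(\Delta G)\circ\Psi_s+(\bar G\circ\Psi_s-\bar G\circ\bar\Psi_s)-(\Delta K_I)c_I-\bar K_I\,\Delta c_I .
\]
Lemma \ref{lem:comp}(c),(d) gives $|\Delta e_I|_-\lesssim h_n^{1+\nu}(\sd+q_n)$. Thus $q_{n+1}\le q_n+Ch_n^\nu(\sd+q_n)$ and $\sup_nq_n\lesssim\sd$. This completes \eqref{eq:nf1} and \eqref{eq:nf3}.

\emph{Step 4: the remainder.} Define $R$ by the identity in \eqref{eq:nf2}. Then $|R_{s,t}|_\infty\lesssim(t-s)^\nu$ always, and $|R_I|_\infty\lesssim h_n^{1+\nu}$ for $I\in\MD_n$ by \eqref{eq:inv} and Step 3. For any $s\le u\le t$,
\[
R_{s,t}-R_{s,u}-R_{u,t}=-G^F_{s,u,t}\circ\Psi_s+F_{u,t}\circ\Psi_u-F_{u,t}\circ\Big(\Psi_u-R_{s,u}-\int_s^ua_r\,dr\Big).
\]
Therefore
\begin{equation}\label{eq:Rsub}
|R_{s,t}|_\infty\le\big(1+C(t-s)^\nu\big)|R_{s,u}|_\infty+|R_{u,t}|_\infty+C(t-s)^{1+\nu}.
\end{equation}
Say that an interval has \emph{type $n$} if its length is at most $h_n$ and one endpoint is in the $n$-th grid. Let $r_n$ be the supremum of $|R_J|_\infty$ over such intervals. An interval of type $n$ either has type $n+1$, or splits into an element of $\MD_{n+1}$ and an interval of type $n+1$. So $r_n\le(1+Ch_n^\nu)r_{n+1}+Ch_n^{1+\nu}$. Since $r_n\to0$, iteration gives $r_n\lesssim h_n^{1+\nu}$.

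An interval with length in $(h_{n+1},h_n]$ splits into at most three intervals of type $n+1$, so \eqref{eq:Rsub} yields \eqref{eq:nf2} for it. For lengths above $h_0$ the bound is trivial.
\end{proof}

\section{Rough stochastic differential equations of any order}\label{sec:rsde}

\subsection{Solutions}
Let $B$ be an $(\mathfrak F_t)$-Brownian motion, and let $b_t(\omega,y)$, $\sigma_t(\omega,y)$ be progressively measurable.

\begin{assumption}\label{ass:rsde}
$F$ is a $(\kappa,\nu)$-driver with bound $M$, and $|b_t|_1+|\sigma_t|_1\le M$ for all $(t,\omega)$. In addition, either
\begin{enumerate}
\item[(I)] $\kappa=1$; or
\item[(II)] $\kappa<1$, $\sigma$ is deterministic, and $\sigma\sigma^\top\ge M^{-1}\Id$.
\end{enumerate}
\end{assumption}

Two sets of data are always taken in the same case, with the same $\kappa,\nu,M$. We then put
\begin{equation}\label{eq:D}
\sD=\sd(F,\bar F)+|\Delta b|_\infty+|\Delta\sigma|_\infty,
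\end{equation}
with suprema over all arguments.

\begin{defi}\label{def:sol}
A continuous adapted process $Y$ on $[s_0,T]$ \emph{solves the RSDE with data $(b,\sigma,F)$} if
\[
Y^\natural_{s,t}=\delta Y_{s,t}-\int_s^tb_r(Y_r)\,dr-\int_s^t\sigma_r(Y_r)\,dB_r-F_{s,t}(Y_s)
\]
satisfies $\|Y^\natural_{s,t}\|_2=o((t-s)^{1/2})$ and $\|\E_sY^\natural_{s,t}\|_2=o(t-s)$, uniformly as $t-s\to0$.
\end{defi}

\begin{rem}\label{rem:consistent}
The definition is unchanged if $F$ is replaced by a family that it represents. For the drivers of Propositions \ref{prop:driver} and \ref{prop:cvf} it can thus be stated with the Euler expansion alone. At level two it is the Davie expansion of \cite[Definition 4.2]{FHL21} with the weakest integrability. So the solutions of \cite{FHL21,FLZ24} are solutions in our sense, and they coincide with ours by the uniqueness proved below. The same holds for It\^o solutions when $\BX$ is the canonical lift of a $C^1$ path, since then $\|Y^\natural_{s,t}\|_2=O((t-s)^{3/2})$.
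\end{rem}

\subsection{Reduction to an It\^o equation}
Take $(\Psi,a)$ from Theorem \ref{thm:nf} and define
\begin{equation}\label{eq:tilde}
\begin{gathered}
\tilde\sigma_t=(D\Psi_t)^{-1}\,\sigma_t\circ\Psi_t,\qquad\Sigma_t=\tfrac12\tilde\sigma_t\tilde\sigma_t^\top,\\
b^1_t=(D\Psi_t)^{-1}\,b_t\circ\Psi_t,\qquad b^0_t=-(D\Psi_t)^{-1}\big(a_t+\Sigma_t:D^2\Psi_t\big),\qquad\tilde b=b^0+b^1 .
\end{gathered}
\end{equation}
Since $|D^2\Delta\Psi_t|_-\lesssim|\Delta\Psi_t|_{\kappa+1}$, Theorem \ref{thm:nf} and Lemma \ref{lem:comp}(c) give
\begin{equation}\label{eq:tildebd}
|\tilde\sigma_t|_1+|b^1_t|_1+|b^0_t|_\kappa\lesssim1,\qquad
|\Delta\tilde\sigma_t|_\infty+|\Delta b^1_t|_\infty+|\Delta b^0_t|_-\lesssim\sD .
\end{equation}

\begin{prop}\label{prop:equiv}
A continuous adapted process $Y$ solves the RSDE if and only if $Z_t=\Psi_t^{-1}(Y_t)$ solves
\begin{equation}\label{eq:Z}
dZ_t=\tilde b_t(Z_t)\,dt+\tilde\sigma_t(Z_t)\,dB_t .
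\end{equation}
\end{prop}

\begin{proof}
Write $h=t-s$. Suppose that $Z$ solves \eqref{eq:Z}. We have $\delta Y_{s,t}=\Psi_t(Z_t)-\Psi_t(Z_s)+\delta\Psi_{s,t}(Z_s)$. Apply It\^o's formula on $[s,t]$ to the fixed function $\Psi_t$, and use \eqref{eq:nf2} and \eqref{eq:tilde}. This gives
\begin{align*}
Y^\natural_{s,t}={}&\int_s^t(D\delta\Psi_{r,t}\,\tilde\sigma_r)(Z_r)\,dB_r+\int_s^t\big(D\delta\Psi_{r,t}\,\tilde b_r+\Sigma_r:D^2\delta\Psi_{r,t}\big)(Z_r)\,dr\\
&+\int_s^t\big(a_r(Z_s)-a_r(Z_r)\big)\,dr+R_{s,t}(Z_s).
\end{align*}
The first term has conditional mean zero and is $O(h^{1/2+\nu})$ in $L_2$. The others are $O(h^{1+\nu}+h^{1+\kappa/2})$ in $L_2$. So $Y$ is a solution.

Conversely, let $Y$ be a solution. Call a family of random variables indexed by $(s,t)$ \emph{negligible} if it is the sum of two terms: one that is $o(h)$ in $L_1$, and one that is $\mathfrak F_t$-measurable, has $\E_s$-mean zero and is $o(h^{1/2})$ in $L_2$. Both bounds are meant uniformly in $s$. A process with negligible increments is constant, as one sees by summing over fine partitions and using orthogonality.

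Put $\Phi_t=\Psi_t^{-1}$ and $y'=\Psi_t(Z_s)$, which is $\mathfrak F_s$-measurable. Let
\[
\zeta_u=\int_s^u\big(b_r(Y_r)-a_r(Z_s)\big)\,dr+\int_s^u\sigma_r(Y_r)\,dB_r,\qquad Q=Y^\natural_{s,t}-R_{s,t}(Z_s).
\]
By \eqref{eq:nf2}, $Y_t=y'+\zeta_t+Q$, and therefore $\delta Z_{s,t}=\Phi_t(y'+\zeta_t+Q)-\Phi_t(y')$. The quantity
\[
\Phi_t(y'+\zeta_t+Q)-\Phi_t(y'+\zeta_t)=D\Phi_t(y')\,Q+O\big(|Q|^2+|Q||\zeta_t|\big)
\]
is negligible, by Definition \ref{def:sol} and the Cauchy--Schwarz inequality. It\^o's formula gives
\[
\Phi_t(y'+\zeta_t)-\Phi_t(y')=\int_s^tD\Phi_t(y'+\zeta_r)\,d\zeta_r+\frac12\int_s^t(\sigma_r\sigma_r^\top)(Y_r):D^2\Phi_t(y'+\zeta_r)\,dr .
\]
The functions $D\Phi$, $D^2\Phi$ and $a$ are bounded and uniformly continuous in time and space. Also $\|y'+\zeta_r-Y_r\|_2+\|\delta Z_{s,r}\|_2\to0$ as $h\to0$, uniformly in $s\le r\le t$. So, at a negligible cost, we may replace $D^k\Phi_t(y'+\zeta_r)$ by $D^k\Phi_r(Y_r)$ and $a_r(Z_s)$ by $a_r(Z_r)$. Differentiating $\Phi_r\circ\Psi_r=\id$ twice shows that the resulting integrands are $\tilde b_r(Z_r)$ and $\tilde\sigma_r(Z_r)$. Thus $Z-\int\tilde b(Z)\,dr-\int\tilde\sigma(Z)\,dB$ has negligible increments, and \eqref{eq:Z} holds.
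\end{proof}

\subsection{Removal of the H\"older drift}
In case (I) the coefficients of \eqref{eq:Z} are Lipschitz. In this subsection we are in case (II). Then $\Sigma$ and $b^0$ are deterministic, and $\Sigma$ is uniformly elliptic. Let $L_t=\Sigma_t:D^2+b_t^0\cdot D$.

We use the Schauder theorem for coefficients that are only measurable in time \cite{KP10}. It states that for $\lambda\ge1$ and measurable $\varphi$ with $\sup_t|\varphi_t|_\kappa<\infty$, the problem
\begin{equation}\label{eq:pde}
\partial_t\sw+L_t\sw-\lambda\sw+\varphi=0,\qquad\sw_T=0,
\end{equation}
understood after integration in time, has a unique solution that is bounded in $\C_b^{\kappa+2}$. Moreover $\sup_t|\sw_t|_{\kappa+2}\le C_\lambda\sup_t|\varphi_t|_\kappa$, where $C_\lambda$ depends on $L$ only through its ellipticity and the $\C_b^\kappa$ bounds of its coefficients. We also need an estimate in terms of the weaker norm $|\varphi|_-$.

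\begin{lem}\label{lem:pde}
There is $\lambda_0\lesssim1$ such that for $\lambda\ge\lambda_0$, with constants independent of $\lambda$,
\[
|D\sw_t|_\infty\lesssim\lambda^{-\kappa/2}\sup_r|\varphi_r|_-,\qquad|\sw_t|_\infty\lesssim(T-t)^{1/2}\sup_r|\varphi_r|_- .
\]
\end{lem}

\begin{proof}
Fix $x$. Let $p_{t,r}$ be the centred Gaussian density with covariance $2\int_t^r\Sigma_u(x)\,du$. Duhamel's formula for the operator frozen at $x$ reads
\[
\sw_t=\int_t^Te^{-\lambda(r-t)}\,p_{t,r}*\Big(\varphi_r+\dv\big((\Sigma_r-\Sigma_r(x))D\sw_r\big)+(b^0_r-\dv\Sigma_r)\cdot D\sw_r\Big)\,dr .
\]
We have $\int|D^jp_{t,r}(z)||z|^\beta dz\lesssim(r-t)^{(\beta-j)/2}$, and $\int D^jp_{t,r}=0$ for $j\ge1$. Decompose $\varphi_r$ as in the definition of $|\cdot|_-$, move the outer derivatives onto $p_{t,r}$, and use $|\Sigma_r(z)-\Sigma_r(x)|\lesssim|z-x|$. For $k=0,1$ this gives
\[
|D^k\sw_t(x)|\lesssim\int_t^Te^{-\lambda(r-t)}\Big((r-t)^{\frac{\kappa-1-k}2}\sup_u|\varphi_u|_-+(r-t)^{-\frac k2}\sup_u|D\sw_u|_\infty\Big)\,dr .
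\]
For $k=1$ the right side is $\lesssim\lambda^{-\kappa/2}\sup_u|\varphi_u|_-+\lambda^{-1/2}\sup_u|D\sw_u|_\infty$. Take the supremum over $(t,x)$ and absorb the last term for large $\lambda$. This is the first bound. The case $k=0$ then gives the second.
\end{proof}

Let $\su$ solve \eqref{eq:pde} componentwise with $\varphi=b^0$. Fix $\lambda\lesssim1$ so large that $|D\su_t|_\infty\le1/2$ for all data with bound $M$. The difference $\Delta\su$ solves \eqref{eq:pde} with
\[
\varphi=\Delta\Sigma:D^2\bar\su+(\Id+D\bar\su)\,\Delta b^0 .
\]
By \eqref{eq:tildebd} and Lemma \ref{lem:comp}(c), $|\varphi_t|_-\lesssim\sD$. Hence
\begin{equation}\label{eq:u}
|\su_t|_{\kappa+2}\lesssim1,\qquad|D\Delta\su_t|_\infty\lesssim\sD,\qquad|\Delta\su_t|_\infty\lesssim(T-t)^{1/2}\,\sD .
\end{equation}

\subsection{Well-posedness and stability}
In case (I) put $\su=0$ and $b^*=b^0$. In case (II) put $b^*=\lambda\su$. In both cases let $\Lambda_t=\id+\su_t$ and
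\begin{equation}\label{eq:hat}
\Theta_t=\Lambda_t\circ\Psi_t^{-1},\qquad
\hat b_t=(b_t^*+D\Lambda_t\,b^1_t)\circ\Lambda_t^{-1},\qquad
\hat\sigma_t=(D\Lambda_t\,\tilde\sigma_t)\circ\Lambda_t^{-1}.
\end{equation}
The maps $\Theta_t$ are deterministic, continuous in $t$ and uniformly bi-Lipschitz, and $\Theta_T=\id$. For given $M$ they do not depend on $b$. In case (I) they do not depend on $\sigma$ either.

\begin{thm}\label{thm:rsde}
Under Assumption \ref{ass:rsde} we have $|\hat b_t|_1+|\hat\sigma_t|_1\lesssim1$, and $Y$ solves the RSDE if and only if $U_t=\Theta_t(Y_t)$ solves
\begin{equation}\label{eq:U}
dU_t=\hat b_t(U_t)\,dt+\hat\sigma_t(U_t)\,dB_t .
\end{equation}
For $q\in[2,\infty)$ and $\xi\in L_q(\mathfrak F_s)$ there is a unique solution on $[s,T]$ with $Y_s=\xi$. It satisfies $\|\delta Y_{u,t}\|_q\lesssim(t-u)^\alpha$. For two sets of data,
\begin{equation}\label{eq:stab}
\Big\|\sup_{t\in[s,T]}|Y_t-\bar Y_t|\Big\|_q\lesssim\|\xi-\bar\xi\|_q+(T-s)^\alpha\,\sD .
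\end{equation}
\end{thm}

\begin{proof}
In case (I), equations \eqref{eq:Z} and \eqref{eq:U} are the same. In case (II), both $\Lambda$ and $\Lambda^{-1}$ are Lipschitz in time and have bounded first and second derivatives in space. Both equations have bounded coefficients and uniformly elliptic diffusion matrices. So the It\^o--Krylov formula \cite[Section 2.10]{Kry80} applies in both directions. Since $(\partial_t+L_t)\Lambda=\lambda\su$, it shows that $Z$ solves \eqref{eq:Z} if and only if $\Lambda_t(Z_t)$ solves \eqref{eq:U}. Proposition \ref{prop:equiv} now gives the stated equivalence.

Recall that $|\cdot|_-$ is equivalent to $|\cdot|_\infty$ when $\kappa=1$. In both cases, \eqref{eq:nf3}, \eqref{eq:tildebd} and \eqref{eq:u} therefore give the Lipschitz bound on $(\hat b,\hat\sigma)$, as well as
\[
|\Delta\hat b|_\infty+|\Delta\hat\sigma|_\infty\lesssim\sD,\qquad
|\Delta\Theta_t|_\infty+|\Delta(\Theta_t^{-1})|_\infty\lesssim(T-t)^\alpha\,\sD .
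\]
Existence and uniqueness follow from It\^o's theory. The Burkholder--Davis--Gundy and Gronwall inequalities give
\[
\Big\|\sup_{t\in[s,T]}|\Delta U_t|\Big\|_q\lesssim\|\Delta U_s\|_q+(T-s)^{1/2}\,\sD,
\]
and \eqref{eq:stab} follows. Finally, $|\delta Y_{u,t}|\lesssim|\delta Z_{u,t}|+|\delta\Psi_{u,t}|_\infty$. The first term is $O((t-u)^{1/2})$ in $L_q$, and the second is $O((t-u)^\alpha)$ by \eqref{eq:nf2}.
\end{proof}

\begin{rem}
The map $\Psi_t$ depends on the grid and on values of $\BX$ after time $t$. The solution depends on neither, because Definition \ref{def:sol} is local and does not mention $\Psi$.
\end{rem}

\section{Rough stochastic control}

\subsection{Setup and assumptions}
We now work on Wiener space with its augmented filtration. Let $A$ be a Polish space and $\MA$ the set of optional $A$-valued processes.

\begin{assumption}\label{ass:control}
The functions $b,\sigma,\ell$ on $[0,T]\times\R^d\times A$ are measurable. Their norms $|\cdot|_1$ in the variable $y$ add up to at most $M$. The function $g$ is bounded and has a concave modulus of continuity $\lambda_g$. The family $F$ is a $(\kappa,\nu)$-driver with bound $M$. Either (I) $\kappa=1$, or (II) $\kappa<1$, $\sigma=\sigma(t,y)$ and $\sigma\sigma^\top\ge M^{-1}\Id$.
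\end{assumption}

By Propositions \ref{prop:driver} and \ref{prop:cvf}, this covers the hypotheses of Theorem \ref{thm:main} and those of \cite[Assumption 5.2]{FLZ24}. For each $\eta\in\MA$, Theorem \ref{thm:rsde} provides the solution $Y^{s,y,\eta}$ of \eqref{eq:crsde}. So $J$ and $\MV$ are defined by \eqref{eq:value}.

\subsection{Regularity of the value function}

\begin{thm}\label{thm:reg}
Consider two sets of data satisfying Assumption \ref{ass:control}. With $\sD$ as in \eqref{eq:D}, let
\[
\mathsf R=|y-\bar y|+|t-\bar t|^\alpha+(T-t\vee\bar t)^\alpha\big(\sD+|\ell-\bar\ell|_\infty\big).
\]
Then
\begin{equation}\label{eq:reg}
|\MV(t,y)-\bar\MV(\bar t,\bar y)|\le\sup_{\eta\in\MA}|J(t,y,\eta)-\bar J(\bar t,\bar y,\eta)|
\lesssim|g-\bar g|_\infty+\lambda_g(\mathsf R)+\mathsf R .
\end{equation}
The last term can be dropped if $\ell=\bar\ell=0$. In the setting of Theorem \ref{thm:main},
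\[
\sd(F,\bar F)\lesssim\rho_\alpha(\BX,\bar\BX)+
\begin{cases}|f-\bar f|_{\gamma-1}&\text{in case \rm(I)},\\|f-\bar f|_\gamma&\text{in case \rm(II)}.\end{cases}
\]
\end{thm}

\begin{proof}
Fix $\eta$ and let $s=t\vee\bar t$. The increment bound in Theorem \ref{thm:rsde} gives $\|Y_s-\bar Y_s\|_2\lesssim|y-\bar y|+|t-\bar t|^\alpha$. By \eqref{eq:stab}, $\E\sup_{r\ge s}|Y_r-\bar Y_r|\lesssim\mathsf R$, uniformly in $\eta$. Hence the expected running costs differ by $O(\mathsf R)$. By Jensen's inequality and concavity, the expected terminal costs differ by at most $|g-\bar g|_\infty+C\lambda_g(\mathsf R)$. The bound on $\sd$ is Proposition \ref{prop:driver}.
\end{proof}

\subsection{Dynamic programming}
Formulas \eqref{eq:tilde} and \eqref{eq:hat} can be applied for each value of the control separately. They define functions $\hat b(t,x,\eta)$ and $\hat\sigma(t,x,\eta)$. Put $\hat\ell(t,x,\eta)=\ell(t,\Theta_t^{-1}(x),\eta)$. These three functions are bounded, measurable and uniformly Lipschitz in $x$. Let $\hat V$ be the value function of the classical control problem with data $(\hat b,\hat\sigma,\hat\ell,g)$.

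\begin{thm}\label{thm:dpp}
Under Assumption \ref{ass:control}, $\MV(s,y)=\hat V(s,\Theta_s(y))$. For $s\le t\le T$,
\begin{equation}\label{eq:dpp}
\MV(s,y)=\inf_{\eta\in\MA}\E\Big[\MV(t,Y_t^{s,y,\eta})+\int_s^t\ell(r,Y_r^{s,y,\eta},\eta_r)\,dr\Big].
\end{equation}
\end{thm}

\begin{proof}
The map $\Theta$ is the same for all controls, and $\Theta_T=\id$. By Theorem \ref{thm:rsde}, each control has the same cost in the two problems. This proves the first claim.

For It\^o dynamics with bounded measurable coefficients that are uniformly Lipschitz in the state, and a bounded uniformly continuous terminal cost, the DPP is classical. It is \cite[Theorem 5.7]{FLZ24} with $f=0$; see also \cite[Chapter 3]{Kry80}. Apply it to $\hat V$ and substitute $U_r=\Theta_r(Y_r)$.
\end{proof}

\subsection{An example: sharpness without ellipticity}\label{sec:example}
Let $0<\gamma<1/\alpha$, $d=d_X=2$, $b=\sigma=\ell=0$ and $g(y)=\sin y^2$. We construct smooth vector fields bounded in $\C_b^\gamma$, and piecewise linear paths bounded in $\mathscr C^\alpha$, along which the Lipschitz constant of $\MV(0,\cdot)$ tends to infinity. So \eqref{eq:reg} fails below the threshold in (I), and ellipticity cannot be dropped in (II).

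Let $x_0$ be the segment from $0$ to $e_2$. Let $x_{k+1}$ be the concatenation of the segment $e_1$, the path $x_k$, the segment $-e_1$, and $x_k$ run backwards. The signature of $x_{k+1}$ is the group commutator of $\exp(e_1)$ and the signature of $x_k$. By induction, the signature of $x_N$ vanishes at levels $1,\dots,N$. Moreover
\[
\int_{x_{k+1}}\phi(x^1)\,dx^2=\int_{x_k}\big(\phi(x^1+1)-\phi(x^1)\big)\,dx^2 .
\]
Choose $\phi\in C_c^\infty(\R)$ with $\phi(0)=\dots=\phi(N-1)=0$ and $\phi(N)=1$. Then $\int_{x_N}\phi(x^1)\,dx^2=1$.

Parametrise the loop $x_N$ by $[0,1]$ and extend it periodically. For $n\ge1$ set
\[
X_t=n^{-\alpha}x_N(nt/T),\qquad f_1=e_1,\qquad f_2(y)=n^{-\alpha\gamma}\phi(n^\alpha y^1)\sin(n^\alpha y^2)\,e_2 .
\]
Then $|f|_\gamma\lesssim1$. Complete loops do not contribute to levels $1,\dots,N$, so
\[
|X^w_{s,t}|\lesssim\big(n^{-\alpha}\,(1\wedge n(t-s))\big)^{|w|}\le(t-s)^{\alpha|w|}.
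\]
The solution started at $0$ is $(X^1,0)$. Linearising the second equation around it gives
\[
\partial_{y^2}\MV(0,0)=\exp\Big(n^{\alpha-\alpha\gamma}\int_0^T\phi(n^\alpha X^1_t)\,dX^2_t\Big)=\exp\big(n^{1-\alpha\gamma}\big)\longrightarrow\infty .
\]

\section{The rough Hamilton--Jacobi--Bellman equation}

\begin{defi}\label{def:visc}
A \emph{test function} is a function $\varphi$ on $[0,T]\times\R^d$ such that $\varphi,D\varphi,D^2\varphi$ are continuous and, for some continuous function $\dot\varphi$,
\[
\varphi\big(t,y+F_{s,t}(y)\big)-\varphi(s,y)=(t-s)\,\dot\varphi(s,y)+o(t-s)
\]
as $t-s\downarrow0$, locally uniformly in $(s,y)$. An upper semicontinuous function $v$ is a \emph{viscosity subsolution} of \eqref{eq:hjb} if $v(T,\cdot)\le g$ and, for every test function $\varphi$,
\[
-\dot\varphi\le H(\,\cdot\,,D\varphi,D^2\varphi)
\]
at each local maximum of $v-\varphi$ in $(0,T)\times\R^d$. \emph{Supersolutions} are defined with lower semicontinuity, local minima and the reverse inequalities. A \emph{solution} is both.
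\end{defi}

As in Remark \ref{rem:consistent}, one may replace $F$ by the Euler expansion. If $\BX$ is the canonical lift of a $C^1$ path, the test functions are the $C^{1,2}$ functions and $\dot\varphi=\partial_t\varphi+D\varphi\,f\dot X$. The definition is then the usual one.

\begin{thm}\label{thm:hjb}
Let Assumption \ref{ass:control} hold, and let $b,\sigma,\ell$ be continuous in $t$, uniformly in $(y,\eta)$. Then $\MV$ is a viscosity solution of \eqref{eq:hjb}. If $v$ is a bounded subsolution and $v'$ a bounded supersolution, then
\[
v\le\MV\le v'\qquad\text{on }(0,T]\times\R^d .
\]
In particular, $\MV$ is the only bounded continuous solution.
\end{thm}

\begin{proof}
\emph{Step 1: change of variables.} Let $\varphi,D\varphi,D^2\varphi$ be continuous, and put $\tilde\varphi(t,z)=\varphi(t,\Psi_t(z))$. Let $y=\Psi_s(z)$. Since $a$ is continuous, \eqref{eq:nf2} gives $\Psi_t(z)=y+F_{s,t}(y)+(t-s)a_s(z)+o(t-s)$. Hence, locally uniformly,
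\[
\tilde\varphi(t,z)-\tilde\varphi(s,z)=\varphi\big(t,y+F_{s,t}(y)\big)-\varphi(s,y)+(t-s)D\varphi(s,y)\,a_s(z)+o(t-s).
\]
So $\varphi\mapsto\tilde\varphi$ is a bijection from the test functions onto $C^{1,2}$, and $\partial_t\tilde\varphi=\dot\varphi\circ\Psi+(D\varphi\circ\Psi)\,a$. The chain rule and \eqref{eq:tilde} give, for each $\eta\in A$,
\begin{equation}\label{eq:gen}
\partial_t\tilde\varphi+\tilde b\cdot D\tilde\varphi+\Sigma:D^2\tilde\varphi
=\big(\dot\varphi+b\cdot D\varphi+\tfrac12\sigma\sigma^\top:D^2\varphi\big)\circ\Psi .
\end{equation}

In case (II), $t\mapsto\su_t$ is Lipschitz in the supremum norm and bounded in $\C_b^{\kappa+2}$. By interpolation, $D\su$ and $D^2\su$ are continuous in $t$, uniformly in space. The same is now true of $\Sigma$ and $b^0$, and so of $\partial_t\su$ by \eqref{eq:pde}. Thus $\Lambda$ and $\Lambda^{-1}$ are $C^{1,2}$ in both cases. With $\hat\varphi=\tilde\varphi\circ\Lambda^{-1}$, the left side of \eqref{eq:gen} equals
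\[
\big(\partial_t\hat\varphi+\hat b\cdot D\hat\varphi+\tfrac12\hat\sigma\hat\sigma^\top:D^2\hat\varphi\big)\circ\Lambda .
\]
Add the running cost and take the infimum over $\eta$. The map $(t,y)\mapsto(t,\Theta_t(y))$ is a homeomorphism, so it preserves local extrema. We conclude that $v$ is a subsolution (supersolution) of \eqref{eq:hjb} if and only if $\hat v=v\circ\Theta^{-1}$ is a subsolution (supersolution), in the usual viscosity sense, of
\begin{equation}\label{eq:hjbhat}
-\partial_t\hat v=\hat H(t,x,D\hat v,D^2\hat v),\qquad\hat v(T,\cdot)=g .
\end{equation}
Here $\hat H$ is the Hamiltonian of $(\hat b,\hat\sigma,\hat\ell)$.

\emph{Step 2: the classical equation.} The coefficients $\hat b,\hat\sigma,\hat\ell$ are bounded, Lipschitz in $x$ and continuous in $t$, each uniformly in the other variables. For smooth $\hat\varphi$ with bounded derivatives, It\^o's formula therefore gives
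\[
\inf_{\eta\in\MA}\E\Big[\hat\varphi(s+h,U^{s,x,\eta}_{s+h})+\int_s^{s+h}\hat\ell\,dr\Big]
=\hat\varphi(s,x)+h\big(\partial_t\hat\varphi+\hat H(\,\cdot\,,D\hat\varphi,D^2\hat\varphi)\big)(s,x)+o(h).
\]
Together with the DPP, this shows that the bounded continuous function $\hat V$ solves \eqref{eq:hjbhat}.

The Hamiltonian $\hat H$ satisfies the structure condition (3.14) of \cite{CIL92}, by Example 3.6 there. It is also bounded and uniformly continuous when its last two arguments stay bounded. Under these conditions, every bounded subsolution of \eqref{eq:hjbhat} lies below every bounded supersolution on $(0,T]\times\R^d$; see \cite[Theorem 8.2]{CIL92} and, for the whole space, \cite{DFO14}. Since $\MV=\hat V\circ\Theta$, Step 1 completes the proof.
\end{proof}

\section{Pathwise stochastic control}

Let $S$ be a separable subset of $\mathscr C^\alpha$. Fix $b,\sigma,\ell,g$ and $f$ as in Theorem \ref{thm:main}. At level two one may instead take a time-dependent $f$ as in Proposition \ref{prop:cvf}, with $f'=0$. We now display the dependence on $\BX\in S$ in the notation.

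Let $\Omega=\Omega'\times\Omega''$ carry a product measure, where $\Omega'$ is Wiener space, and let $\BW:\Omega''\to S$ be Borel measurable. Separability is no restriction for noise with slightly better H\"older regularity, since bounded subsets of $\mathscr C^{\alpha'}$ are relatively compact in $\mathscr C^\alpha$ when $\alpha<\alpha'\le1/N$.

As in \cite{FLZ24}, let $\MA^2$ be the set of maps $\eta:[0,T]\times\Omega'\times S\to A$ that are measurable for the product of the optional $\sigma$-field and the Borel $\sigma$-field of $S$. Let $\MA^1$ be the subset of maps that do not depend on $\BX$, which we identify with $\MA$. Fix $(s,y)$.

\begin{lem}\label{lem:meas}
For $\eta\in\MA^2$, the solutions $Y^{\eta(\cdot,\BX),\BX}$, $\BX\in S$, have versions that are jointly measurable in $(t,\omega',\BX)$.
\end{lem}

\begin{proof}
We use two facts from \cite{SY78}, see also \cite[Lemma 4.6 and Appendix]{FLZ24}. First, It\^o and Lebesgue integrals of bounded optional integrands that depend measurably on a parameter have versions that are optional and jointly measurable with the parameter. Second, for continuous processes this property passes to limits that hold, for each parameter, uniformly in time in probability.

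Fix $\mathbf x\in S$. Applying these facts to the Picard iteration for \eqref{eq:U} shows that $\BX\mapsto Y^{\eta(\cdot,\BX),\mathbf x}$ has such a version. Choose countably valued Borel maps $\pi_n:S\to S$ with $\pi_n(\BX)\to\BX$. Then $Y^{\eta(\cdot,\BX),\pi_n(\BX)}$ has such a version too. By \eqref{eq:stab} it converges to $Y^{\eta(\cdot,\BX),\BX}$ for each $\BX$, and the second fact applies.
\end{proof}

Let $Y^{\eta,\BW}$ and $\eta^\BW$ be the processes on $\Omega$ obtained by substituting $\BX=\BW(\omega'')$. By Fubini's theorem, the choice of version affects them only on a null set.

\begin{thm}\label{thm:random}
Let $\MA^1\subset\MA^\circ\subset\MA^2$ and $s\le t\le T$. Then, almost surely,
\begin{equation}\label{eq:sdpp}
\MV(s,y;\BW)=\essinf_{\eta\in\MA^\circ}\E\Big[\MV\big(t,Y^{\eta,\BW}_t;\BW\big)+\int_s^t\ell\big(r,Y_r^{\eta,\BW},\eta_r^\BW\big)\,dr\ \Big|\ \BW\Big].
\end{equation}
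For $t=T$ the right side is the pathwise value function of the class $\MA^\circ$. It is thus the same for all these classes, and $\MV(\cdot,\cdot;\BW)$ is a continuous modification of it, with the modulus \eqref{eq:reg}.
\end{thm}

\begin{proof}
With Theorems \ref{thm:rsde}, \ref{thm:reg} and \ref{thm:dpp} available, we can follow the idea of \cite[Section 7]{FLZ24}. For $\eta\in\MA$, let $J_t(\eta;\BX)$ be the expectation in \eqref{eq:dpp}. By Lemma \ref{lem:meas} and Fubini's theorem, the conditional expectation in \eqref{eq:sdpp} equals $J_t(\eta(\cdot,\BX);\BX)|_{\BX=\BW}$. By \eqref{eq:dpp} this is at least $\MV(s,y;\BW)$.

By \eqref{eq:stab} and \eqref{eq:reg}, the functions $J_t(\eta;\cdot)$, $\eta\in\MA$, are equicontinuous on $S$. Choose a minimising sequence of controls at each point of a countable dense subset of $S$, and list all these controls as $(\eta^k)_{k\ge1}$. The functions $\inf_kJ_t(\eta^k;\cdot)$ and $\MV(s,y;\cdot)$ are continuous and agree on a dense set, so they agree on $S$. Since $\eta^k\in\MA^1\subset\MA^\circ$, the essential infimum is at most $\inf_kJ_t(\eta^k;\BW)=\MV(s,y;\BW)$.
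\end{proof}

\end{document}
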